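\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\cc}{\mathbb C}
\newcommand{\rr}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\ep}{\epsilon}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\arm}{\operatorname{arm}}
\newcommand{\leg}{\operatorname{leg}}

\title{Localization for linear K\"ahler quotients and total curvature of instanton moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Gauss--Bonnet--Chern integral of a linear K\"ahler quotient converges and is given by a fixed point formula. We use this to compute the integral for the moduli space of noncommutative $U(N)$ instantons of charge $k$, for all $k$ and $N$.
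\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{DHK}, Dorey, Hollowood and Khoze study the integral $\tau_{k,N}$ of the Euler form over the centered moduli space $M_{k,N}$ of charge $k$ instantons for $U(N)$ on noncommutative $\rr^4$. They identify it with a D-instanton partition function, and with the bulk term of the Witten index of the sigma model on $M_{k,N}$. This space is a complete hyperk\"ahler manifold. It is not compact, so the Gauss--Bonnet--Chern theorem does not apply, and in general its curvature does not even decay at infinity. They evaluate the integral directly for $k=1$. For larger $k$ they use physical arguments to predict that $\tau_{k,1}=\sum_{d\mid k}1/d$, and to describe the limit $N\to\infty$.

In this paper we prove that the integral converges and find its value for all $k$ and $N$. This proves the prediction for $N=1$, where $M_{k,1}$ is the centered Hilbert scheme of $k$ points in $\cc^2$ with Nakajima's metric. It also gives the exact large $N$ asymptotics.

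The calculation rests on a general localization theorem, which applies for example to all Nakajima quiver varieties with generic parameters. The Euler characteristic of such a space is the localized integral of the equivariant Euler class of its tangent bundle. We show that the total curvature is obtained in the same way, after the tangent bundle is twisted by a character of the circle.

\subsection{Notation and conventions}\label{sec:notation}

Let $V$ be a finite-dimensional Hermitian space, with real inner product $\langle\,,\rangle$. Let $G$ be a compact Lie group acting unitarily on $V$, with Lie algebra $\g$ and moment map
\[
\mu:V\to\g^*,\qquad \mu(x)(\xi)=\tfrac12\langle \xi x,ix\rangle .
\]

\begin{defi}
Let $C\subset V$ be a $G$-invariant closed complex algebraic cone, let $\zeta\in(\g^*)^G$, and put $X=C\cap\mu^{-1}(\zeta)$. Suppose that $G$ acts freely on $X$ and that $C$ is smooth, of constant dimension, along $X$. We call $M=X/G$, with its quotient metric, a \emph{linear K\"ahler quotient}.
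\end{defi}

Such an $M$ is a complete K\"ahler manifold \cite{HKLR}. We write $n$ for its complex dimension, $\nabla$ for its Levi-Civita connection and $R$ for the curvature. The \emph{Euler form} and the \emph{total curvature} are
\[
e={\det}_\cc\Big(\frac{i}{2\pi}R\Big),\qquad \tau(M)=\int_M e .
\]
The circle $S^1$ acts on $V$ by scalars, and hence acts on $M$ by holomorphic isometries. We write $L$ for its representation of weight one.

Suppose that $V$ is quaternionic and that $G$ commutes with the complex structures $I_1=i,I_2,I_3$. We then have three moment maps $\mu_1,\mu_2,\mu_3$. A triple $\zeta=(\zeta_1,\zeta_2,\zeta_3)$ of elements of $(\g^*)^G$ is \emph{regular} if $G$ acts freely on $X_\zeta=\bigcap_j\mu_j^{-1}(\zeta_j)$. In that case $M_\zeta=X_\zeta/G$ is hyperk\"ahler. If $\zeta_2=\zeta_3=0$, it is a linear K\"ahler quotient, with $C=\{\mu_2=\mu_3=0\}$.

Our main example is the ADHM construction. Here $G=U(k)$, and $V$ consists of quadruples $(B_1,B_2,I,J)$ with $B_1,B_2\in\mathfrak{sl}_k(\cc)$, $I\in\Hom(\cc^N,\cc^k)$ and $J\in\Hom(\cc^k,\cc^N)$. The space $M_{k,N}$ is the quotient of the set of solutions of
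\begin{equation}\label{adhm}
[B_1,B_2]+IJ=0,\qquad [B_1,B_1^*]+[B_2,B_2^*]+II^*-J^*J=1 .
\end{equation}
It has complex dimension $2kN-2$. Any other nonzero value of the three moment maps gives the same Riemannian manifold up to scale. We put $\tau_{k,N}=\tau(M_{k,N})$.

\subsection{The localization theorem}

Let $F$ be a component of the fixed locus $M^{S^1}$, with normal bundle $\mathcal N_F$. We write $w_1,\dots,w_n$ for the weights of $S^1$ on $TM|_F$, and $h_1,\dots,h_n$ for the corresponding Chern roots.

\begin{thm}[Localization]\label{thm:loc}
Let $M$ be a linear K\"ahler quotient of complex dimension $n$.
\begin{enumerate}
\item Every product of Chern forms of $M$ of total degree $2n$ is absolutely integrable.
\item The locus $M^{S^1}$ is compact, and
\begin{equation}\label{locformula}
\tau(M)=\sum_F\int_F\frac{c_n^{S^1}(TM\otimes L^{-1})}{c_{\rm top}^{S^1}(\mathcal N_F)}
=\sum_F\int_F\frac{\prod_{j=1}^n(h_j+w_j-1)}{\prod_{w_j\ne0}(h_j+w_j)} .
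\end{equation}
In particular, $\tau(M)$ is rational.
\end{enumerate}
\end{thm}

The circle need not act on a general hyperk\"ahler quotient. That case is handled by a deformation.

\begin{thm}\label{thm:hk}
For every regular triple $\zeta$, part 1 of Theorem \ref{thm:loc} holds for $M_\zeta$. If $(\zeta_1,s\zeta_2,s\zeta_3)$ is regular for all $s\in\rr$, then $\tau(M_\zeta)=\tau(M_{(\zeta_1,0,0)})$. In particular, the total curvature of a Nakajima quiver variety is the same rational number for all generic values of the hyperk\"ahler parameter.
\end{thm}

\subsection{Total curvature of instanton moduli spaces}

\begin{thm}\label{thm:inst}
For every $k\ge1$ we have
\begin{equation}\label{genfun}
\sum_{N\ge1}\tau_{k,N}\,t^N=\sum_{pq=k}\frac1p\cdot
\frac{t\,(1-\sigma_{p,q}^4\,t)}{(1-t)^{3/2}\,(1-\sigma_{p,q}^2\,t)^{3/2}},
\qquad \sigma_{p,q}=\frac{p-q}{p+q},
\end{equation}
where the sum is over ordered pairs of positive integers.
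\end{thm}

The first values are as follows.
\[
\begin{array}{c|ccc}
\tau_{k,N}&N=1&N=2&N=3\\ \hline
k=1&1&3/2&15/8\\
k=2&3/2&67/27&517/162\\
k=3&4/3&29/12&13/4
\end{array}
\]

\begin{cor}\label{cor:inst}
We have $\tau_{k,1}=\sum_{d\mid k}1/d$. For fixed $k$ and $N\to\infty$,
\[
\tau_{k,N}=2\sqrt{\frac{kN}{\pi}}\,\sum_{d\mid k}\frac1{d^2}+O(N^{-1/2}).
\]
\end{cor}

We also obtain an analogue of G\"ottsche's formula for the total curvatures of the Hilbert schemes of an ALE space (Corollary \ref{cor:ale}).

\subsection{Comparison with Dorey--Hollowood--Khoze and other work}

For $k=1$, formula \eqref{genfun} gives $2\Gamma(N+\frac12)/(\sqrt\pi\,\Gamma(N))$. This is the value found in \cite[(2.18)]{DHK}. The formula for $N=1$ is \cite[(1.12)]{DHK}. There it is obtained by taking the value of an $L^2$ index from M-theory and subtracting a heuristically computed contribution from infinity. The growth $\sqrt N$ and the factor $\sum_{d\mid k}d^{-2}$ appear in \cite{DHKMV,DHK}, through a saddle point approximation that leads to the matrix integral of \cite{MNS}. We use none of these arguments. As far as we know, no exact value has previously been proposed when $k,N\ge2$. We treat only the integral over the moduli space, and not the more general matrix integrals of \cite{DHK}.

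The geometry of these spaces at infinity is now well understood. Carron \cite{Car} proved that the metric on $M_{k,1}$ is quasi-asymptotically locally Euclidean. Dimakis and Rochon \cite{DR}, following an approach of Melrose, proved that quiver varieties are quasi-asymptotically conical under a genericity assumption, and computed their reduced $L^2$ cohomology. These results do not determine the curvature integral, which can receive contributions from every stratum at infinity. Our proof does not require a description of these strata.

Several of our tools come from earlier work. The tame forms of Section \ref{sec:tame} are a variant of the minimal forms of Kontsevich and Soibelman; see \cite{HLTV}. The blow-ups in Proposition \ref{prop:local} are those used to resolve a compact group action \cite{AM}, which also underlie \cite{DR}. Martelli, Sparks and Yau \cite{MSY} computed volumes of K\"ahler cones by localization on a resolution. Finally, for instantons the right side of \eqref{locformula} is, up to a constant, a special value of the second mass derivative of Nekrasov's $\mathcal N=2^*$ partition function. Chester, Green, Pufu, Wang and Wen \cite{CGPWW} found that this derivative is governed by rectangular Young diagrams. Section \ref{sec:rect} gives a direct derivation of the version we need.

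\subsection{Idea of proof}

Let $K$ be the vector field generating the circle action, and let $Q=d+\iota_K$. The Euler form has a family of $Q$-closed extensions
\[
\det\Big(\frac i{2\pi}(R+\nabla K-im)\Big),\qquad m\in\rr .
\]
On a compact manifold they all have the same integral. On $M$ they have different boundary terms at infinity. The choice $m=0$ localizes to the Euler characteristic, so its boundary term is the unknown difference between $\chi(M)$ and $\tau(M)$.

We choose $m=1$. On an exact K\"ahler cone, $\nabla K=i$ and the curvature kills the radial vector field $E$, so this extension vanishes identically. On $M$ we show that $(R+\nabla K-i)E$ stays bounded in a suitable sense while $|E|\to\infty$. The boundary term then tends to zero.

The suitable sense is not pointwise. We show that all the forms involved are built from bounded semialgebraic functions and their differentials. Such forms are integrable, because a semialgebraic map has boundedly many isolated points in each fibre.

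\subsection{Structure of the paper}

In Section \ref{sec:tame} we introduce tame forms and prove that the canonical connection on a representation of a compact group is tame. In Section \ref{sec:loc} we prove Theorems \ref{thm:loc} and \ref{thm:hk}. In Section \ref{sec:inst} we evaluate the fixed point formula for instantons, and prove Theorem \ref{thm:inst} and its corollary.

\section{Tame forms}\label{sec:tame}

\subsection{Definition and integrability}

A \emph{Nash} manifold, map or metric is one that is both smooth and semialgebraic. We refer to \cite{BCR} for their basic properties. Recall that compact Lie groups and their representations are real algebraic.

\begin{defi}
A differential form on a Nash manifold $Y$ is \emph{tame} if $Y$ has a finite cover by open semialgebraic sets, on each of which the form is a finite sum of terms
\[
f_0\,df_1\wedge\dots\wedge df_m
\]
with $f_0,\dots,f_m$ bounded Nash functions. A form with values in a vector space is tame if its components are.
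\end{defi}

The derivatives of the $f_j$ need not be bounded. Tame forms are closed under sums, products, $d$, and pullback by Nash maps. A form with Nash coefficients is tame on every relatively compact open semialgebraic subset.

\begin{lm}\label{lm:int}
Let $\gamma$ be a tame $m$-form on $Y$, and let $(Y_t)$ be a semialgebraic family of $m$-dimensional submanifolds of $Y$. Then $\sup_t\int_{Y_t}|\gamma|<\infty$. In particular, a tame form of top degree is absolutely integrable.
\end{lm}

\begin{proof}
We may assume that $\gamma=df_1\wedge\dots\wedge df_m$, where $f=(f_1,\dots,f_m)$ takes values in a bounded subset of $\rr^m$. By the change of variables formula, $\int_{Y_t}|\gamma|$ is the integral over $c\in\rr^m$ of the number of points of $Y_t\cap f^{-1}(c)$ at which $f|_{Y_t}$ is a local diffeomorphism. These points are isolated in $Y_t\cap f^{-1}(c)$. The sets $Y_t\cap f^{-1}(c)$ form a semialgebraic family, so by Hardt's triviality theorem \cite[\S9.3]{BCR} they have a bounded number of connected components.
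\end{proof}

\subsection{The canonical connection}

Let $G$ act orthogonally on a Euclidean space $W$. Let $Y\subset W$ be an invariant open semialgebraic subset, and let $g$ be an invariant Nash Riemannian metric on $Y$. Write $Y^\circ$ for the open set of points with finite stabilizer. For $y\in Y^\circ$ and $v\in T_yY$, let $A^g(v)$ be the unique $\xi\in\g$ minimizing $|v-\xi y|_g$. This defines a $\g$-valued $1$-form $A^g$ on $Y^\circ$, the \emph{canonical connection}. It is usually unbounded near $Y\setminus Y^\circ$.

We only need the flat metric, but the induction below requires arbitrary ones.

\begin{prop}\label{prop:local}
Every $y_0\in Y$ has an open semialgebraic neighborhood $U$ such that $A^g$ is tame on $U\cap Y^\circ$.
\end{prop}

\begin{proof}
If $G$ is finite then $A^g=0$, so assume $\dim G>0$. Closed subgroups of $G$ satisfy the descending chain condition. We may therefore assume the proposition for every proper closed subgroup, with any representation and any metric.

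\emph{Step 1: the stabilizer $G_0$ of $y_0$ is a proper subgroup.} Choose a $G_0$-invariant splitting $\g=\g_0\oplus\mathfrak p$. Let $W_1=(\g y_0)^\perp$, and let $U_1$ be a small ball about $0$ in $W_1$. For $w\in U_1$ the map $\pi\mapsto\pi(y_0+w)$ is injective on $\mathfrak p$, and its image is complementary to $W_1$. Hence
\[
|v|_{g_1}=\min_{\pi\in\mathfrak p}|v-\pi(y_0+w)|_g,\qquad v\in W_1=T_wU_1,
\]
defines a $G_0$-invariant Nash metric $g_1$ on $U_1$. The minimizer $\pi=\Lambda_w(v)$ is linear in $v$ and Nash in $w$.

For $\eta\in\g_0$ we have $\eta(y_0+w)=\eta w\in W_1$. Thus $y_0+w$ has finite stabilizer in $G$ if and only if $w$ has finite stabilizer in $G_0$. At such a point, minimizing first over $\mathfrak p$ and then over $\g_0$ gives
\[
A^g(v)=A^{g_1}(v)+\Lambda_w\big(v-A^{g_1}(v)\,w\big),\qquad v\in W_1 .
\]
By induction $A^{g_1}$ is tame near $w=0$. So the restriction $A_1$ of $A^g$ to the slice $y_0+U_1$ is tame near $y_0$.

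Now choose a Nash submanifold $\Sigma\subset G$ through $1$ with tangent space $\mathfrak p$. The map $(\gamma,w)\mapsto\gamma(y_0+w)$ on $\Sigma\times U_1$ is a Nash diffeomorphism near $(1,0)$. It pulls $A^g$ back to $d\gamma\,\gamma^{-1}+\operatorname{Ad}_\gamma A_1$, which is tame near $(1,0)$.

\emph{Step 2: $y_0$ is fixed by $G$.} Write $W=W^G\oplus W'$, and let $U_0$ be a small ball about $y_0$ in $W^G$. For $u\in U_0$ the form $g_u$ is $G$-invariant, so $W^G$ and $W'$ are $g_u$-orthogonal. On $W'$ we have $g_u(w,w)=|T_uw|^2$, for a positive symmetric operator $T_u$ that commutes with $G$ and is Nash in $u$. After the equivariant change of coordinates $(u,w)\mapsto(u,T_uw)$, we may assume that $g_u$ is the Euclidean form on $W'$ for all $u\in U_0$.

Let $\mathbb S$ be the unit sphere of $W'$. For small $\delta>0$ put
\[
Z=U_0\times(-\delta,\delta)\times\mathbb S,\qquad b:Z\to Y,\quad b(u,\rho,\vartheta)=u+\rho\vartheta .
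\]
If $v$ is tangent to $\mathbb S$ and $w=(w_u,w_\rho,w_\vartheta)$ is any tangent vector to $Z$, then
\[
b^*g(v,w)=\rho\,g_{u+\rho\vartheta}(v,\,w_u+w_\rho\vartheta)+\rho^2g_{u+\rho\vartheta}(v,w_\vartheta).
\]
By our normalization, $g_u(v,w_u+w_\rho\vartheta)=0$. Hence $\kappa(v,w)=\rho^{-2}\,b^*g(v,w)$ extends to an invariant Nash pairing $T\mathbb S\times TZ\to\rr$ over all of $Z$. It is symmetric and positive definite on $T\mathbb S$. Define a projection $\varpi:TZ\to T\mathbb S$ by $\kappa(v,\varpi w)=\kappa(v,w)$ for all $v\in T\mathbb S$, and put
\[
g'(w,w)=\kappa(\varpi w,\varpi w)+|w_u|^2+w_\rho^2 .
\]
This is an invariant Nash metric on $Z$, and $g'(v,w)=\kappa(v,w)$ for $v\in T\mathbb S$. The orbits of $G$ are tangent to $\mathbb S$. So for $\rho>0$ they have the same orthogonal complements for $g'$ and for $b^*g$, and there $A^{g'}=b^*A^g$.

The map $(u,\rho,\vartheta)\mapsto u+(1+\rho)\vartheta$ identifies $Z$ equivariantly with an open subset of $W$ containing no $G$-fixed point. Step 1 therefore applies to $g'$ at each point of the compact set $\{y_0\}\times\{0\}\times\mathbb S$. After shrinking $U_0$ and $\delta$, we find that $A^{g'}$ is tame on $Z^\circ$. Finally, $b$ is a Nash diffeomorphism from $\{\rho>0\}$ onto $U\setminus W^G$ for a neighborhood $U$ of $y_0$, and $W^G$ does not meet $Y^\circ$.
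\end{proof}

From now on $A$ denotes the canonical connection of the flat metric on $V$.

\begin{cor}\label{cor:A}
The form $A$ is tame on $V^\circ$. The $\g$-valued function $x\mapsto A_x(ix)$ is bounded on $V^\circ$.
\end{cor}

\begin{proof}
We may assume $\dim G>0$, so that $0\notin V^\circ$. The form $A$ is invariant under dilations, and $A_x(x)=0$ because $x\perp\g x$. So $A$ equals its own pullback under $x\mapsto x/|x|$. The unit sphere is compact, and the first claim follows from Proposition \ref{prop:local}.

The circles $\{e^{it}x\}$ form a semialgebraic family in $V^\circ$. The function $A_x(ix)$ is constant on each of them, so the integral of $A$ over the circle through $x$ is $2\pi A_x(ix)$. The second claim now follows from Lemma \ref{lm:int}.
\end{proof}

\section{Proof of the localization theorem}\label{sec:loc}

\subsection{Curvature of the quotient}\label{sec:curv}

Let $M=X/G$ be a linear K\"ahler quotient. We have $\ker d\mu_x=(i\g x)^\perp$. For $x\in X$ this kernel contains $\g x$, since $\zeta$ is invariant. So there are orthogonal decompositions
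\[
T_xC=H_x\oplus\g x\oplus i\g x,\qquad T_xX=H_x\oplus\g x,
\]
where $H_x$ is a complex subspace that maps isometrically onto the tangent space of $M$. Let $P_x:V\to H_x$ be the orthogonal projection. It is a bounded Nash function of $x\in X$.

We identify forms on $M$ with basic forms on $X$, and call a form on $M$ tame if it is tame on $X$. Let $A^1,\dots,A^{\dim G}$ be the components of $A$ in a basis of $\g$. For a form $\gamma$ of top degree on $M$,
\begin{equation}\label{fubini}
\operatorname{vol}(G)\int_M|\gamma|=\int_X|\gamma\wedge A^1\wedge\dots\wedge A^{\dim G}| .
\end{equation}
Hence tame forms of top degree on $M$ are absolutely integrable. The same holds on the image in $M$ of an invariant open semialgebraic subset of $X$.

Vector fields on $M$ correspond to $G$-equivariant maps $X\to V$ with values in $H$. The covariant derivative on equivariant $V$-valued forms is $D=d-A\wedge{}$. Its square is multiplication by the $\g$-valued $2$-form $\Phi=-dA+A\wedge A$. Since $X$ is a submanifold of $V$ and $X\to M$ is a Riemannian submersion, the Levi-Civita connection is $\nabla=PD$. Therefore
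\[
R=P\Phi P+P\,(DP)\wedge(DP)\,P,\qquad DP=dP-[A,P].
\]
By Corollary \ref{cor:A}, $R$ is tame. The Chern forms are polynomials in the forms $\operatorname{tr}R^j$, so they are tame as well. This proves part 1 of Theorem \ref{thm:loc}.

\subsection{The radial vector field}\label{sec:radial}

The function $r=|x|$ descends to a proper function on $M$. Regard $x$ as a $V$-valued function on $X$, and put
\[
\theta=Dx,\qquad E=Px,\qquad y=x-E,\qquad \xi=A_x(ix).
\]
The form $\theta$ is the projection of $TX$ onto $H$, so it represents the identity map of $TM$. Since $C$ is a cone we have $x\in T_xC$, and also $x\perp\g x$. Thus $y\in i\g x$, and $iy$ is the component of $ix$ along $\g x$. In other words $iy=\xi x$. The generator $K$ of the circle action on $M$ is therefore represented by $iE=ix-\xi x$.

\begin{lm}\label{lm:radial}
The function $y$ is bounded. The forms $\nabla K-i$ and $(R+\nabla K-i)E$ are tame.
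\end{lm}

\begin{proof}
By Corollary \ref{cor:A}, $\xi$ is bounded. Hence so is
\[
|y|^2=\langle iy,ix\rangle=\langle\xi x,ix\rangle=2\zeta(\xi).
\]
Thus $\xi$ and $y$ are tame functions. Since $P$ kills $\g x$,
\[
\nabla K=PD(ix-\xi x)=i\theta-P\xi\theta .
\]
So as an endomorphism of $TM$ we have $\nabla K-i=-P\xi P$, which is tame. Moreover $(\nabla K-i)E=-P\xi(x-y)=P\xi y$ is tame.

Finally, $\nabla E=\theta-PDy$ and $\nabla\theta=P\Phi x=0$. It follows that
\[
RE=\nabla\nabla E=-PD(PDy),
\]
which is tame.
\end{proof}

Fix $r_0>0$ such that $|E|\ge r/2$ for $r>r_0$. Then $K$ has no zeros for $r>r_0$, and $M^{S^1}$ is compact. Put
\[
Q=d+\iota_K,\qquad \Omega=\det\Big(\frac i{2\pi}(R+\nabla K-i)\Big).
\]
The form $\Omega$ is the top equivariant Chern form of $TM\otimes L^{-1}$. It satisfies $Q\Omega=0$, by the Bianchi identity and the identity $\nabla(\nabla K)=-\iota_KR$ for Killing fields. Its component of degree $2n$ is $e$.

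\begin{lm}\label{lm:decay}
The form $r\Omega$ is tame on $\{r>r_0\}$.
\end{lm}

\begin{proof}
Let $\hat E=E/|E|$, and let $\hat E^*$ be its Hermitian dual. Let $B$ be an even form with values in the complex endomorphisms of $H$, extended by zero on $H^\perp$. Multiplying $B$ on the right by $1+(|E|-1)\hat E\hat E^*$, which has determinant $|E|$, we get
\begin{equation}\label{detE}
|E|\,{\det}_HB={\det}_V\big(1-P+B(1-\hat E\hat E^*)+(BE)\hat E^*\big).
\end{equation}
For $B=R+\nabla K-i$ the right side is tame, by Lemma \ref{lm:radial}. It remains to multiply by the bounded Nash function $r/|E|$.
\end{proof}

\subsection{Reduction to compact support}\label{sec:cutoff}

Choose a smooth function $\psi$ on $\rr$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. For $\rho>r_0$ put $\psi_\rho=\psi(r/\rho)$.

\begin{lm}\label{lm:cutoff}
If $r\gamma$ is tame on $\{r>r_0\}$, then $\int_M|d\psi_\rho\wedge\gamma|\to0$ as $\rho\to\infty$. Here only the component of top degree is integrated.
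\end{lm}

\begin{proof}
We have
\[
d\psi_\rho\wedge\gamma=-\frac r\rho\,\psi'(r/\rho)\;d(1/r)\wedge r\gamma .
\]
The form $d(1/r)\wedge r\gamma$ is tame, hence integrable. The function multiplying it is bounded uniformly in $\rho$ and vanishes for $r<\rho$.
\end{proof}

We now use the usual device for discarding the region away from the fixed points: an odd form $\beta$ with $Q\beta=1$, multiplied by a cutoff function. See \cite[\S7.2]{BGV}, and \cite{SZ,SV} for general odd vector fields. We need $\beta$ to be tame.

On $\{r>r_0\}$ let $\lambda$ be the $1$-form dual to $K/|K|^2$. Since $\langle iE,x\rangle=\langle iE,E\rangle=0$, we can write
\[
\lambda=\frac{\langle iE,\theta\rangle}{|E|^2}=\frac r{|E|}\,\big\langle i\hat E,\,D(x/r)\big\rangle .
\]
So $\lambda$ is tame. It is invariant under the circle, and $Q\lambda=1+d\lambda$. Hence
\[
\beta=\lambda\wedge(1+d\lambda)^{-1}=\sum_{j<n}\lambda\wedge(-d\lambda)^j
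\]
is tame and invariant, and $Q\beta=1$. Consider
\[
\Omega_\rho=\Omega-Q\big((1-\psi_\rho)\,\beta\wedge\Omega\big)=\psi_\rho\,\Omega+d\psi_\rho\wedge\beta\wedge\Omega .
\]
This form is invariant, $Q$-closed and compactly supported, and it equals $\Omega$ near $M^{S^1}$.

The Berline--Vergne formula \cite[Theorem 7.13]{BGV} says that the integral of such a form is the sum, over the fixed components, of the integrals of its restriction divided by the equivariant Euler form of the normal bundle. (The formula is stated for closed manifolds. To apply it, extend $\Omega_\rho$ by zero to the double of a large sublevel set of $r$.) Thus
\begin{equation}\label{BV}
\int_M\Omega_\rho=\sum_F\int_F\frac{\Omega}{\det_{\mathcal N_F}\big(\frac i{2\pi}(R+\nabla K)\big)} .
\end{equation}
Along $F$, the operator $\nabla K$ acts by $iw$ on the subbundle of weight $w$. So the right side of \eqref{BV} is the localized integral in \eqref{locformula}, with equivariant parameter $-1/2\pi$. That integral has degree zero in the parameter, which can therefore be set equal to $1$.

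Now let $\rho\to\infty$. By part 1, $\int_M\psi_\rho\Omega\to\tau(M)$. By Lemmas \ref{lm:decay} and \ref{lm:cutoff}, $\int_Md\psi_\rho\wedge\beta\wedge\Omega\to0$. This completes the proof of Theorem \ref{thm:loc}. \qed

\subsection{Variation of the hyperk\"ahler parameter}

\begin{proof}[Proof of Theorem \ref{thm:hk}]
For $x\in X_\zeta$ there is an orthogonal decomposition
\[
V=H_x\oplus\g x\oplus I_1\g x\oplus I_2\g x\oplus I_3\g x ,
\]
where $H_x$ is the horizontal tangent space. The argument of Section \ref{sec:curv} applies without change, and gives the first claim.

For the second claim put $\zeta(s)=(\zeta_1,s\zeta_2,s\zeta_3)$, and consider the Nash manifold
\[
\mathcal X=\{(s,x): |s|<2,\ x\in X_{\zeta(s)}\}.
\]
The function $s$ is a submersion on $\mathcal M=\mathcal X/G$, with fibres $M_s=M_{\zeta(s)}$. Pull back $A$ to $\mathcal X$, and define $P,D,\theta,E,y$ by the same formulas as before. Then $\nabla=PD$ is a Hermitian connection on the bundle $H$ over $\mathcal M$, with tame curvature $R$. The form $e=\det_H(\frac i{2\pi}R)$ is closed, and restricts to the Euler form on each $M_s$.

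Write $y=y_1+y_2+y_3$ with $y_j\in I_j\g x$. As in Lemma \ref{lm:radial}, we have $|y_j|^2=2\mu_j(x)(A_x(I_jx))$. This is bounded, by Corollary \ref{cor:A} applied to $I_j$.

The component of a vector in $I_j\g x$ is determined by its image under $d\mu_j$. Now $d\mu_j(y_j)=d\mu_j(x)=2\mu_j(x)$. On the other hand $d\mu_1(\theta)=0$, and $d\mu_j(\theta)=\zeta_j\,ds$ for $j=2,3$. Hence
\[
(1-P)\theta=\frac{y_2+y_3}{2s}\,ds\qquad(s\ne0).
\]
From $\nabla E=P\theta-PDy$ and $PD\theta=P\Phi x=0$ we get
\begin{equation}\label{REfam}
RE=-PD(PDy)-PD\big((1-P)\theta\big).
\end{equation}
The first term on the right is tame on $\mathcal X$. The second term restricts to zero on each $X_{\zeta(s)}$, and it is tame on $\{s>\delta/2\}$ for every $\delta>0$.

Let $0<\delta<1$. By \eqref{detE} with $B=R$, the form $re$ is tame on $\{s>\delta/2,\ r>r_0\}$ for large $r_0$. Stokes' theorem gives
\[
\Big|\int_{M_1}\psi_\rho e-\int_{M_\delta}\psi_\rho e\Big|\le\int_{\{\delta\le s\le1\}}|d\psi_\rho\wedge e| .
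\]
The right side tends to zero as $\rho\to\infty$, by the proof of Lemma \ref{lm:cutoff}. So $\tau(M_\delta)=\tau(M_1)$.

It remains to prove continuity at $s=0$. On the right side of \eqref{detE}, with $B=R$, replace $BE$ by the first term of \eqref{REfam}. This produces a single tame form on $\mathcal X\cap\{r>r_0\}$ whose restriction to every $X_{\zeta(s)}$ is $|E|\det_HR$. By Lemma \ref{lm:int} and \eqref{fubini}, the integral of $|e|$ over $M_s\cap\{r>\rho\}$ is $O(1/\rho)$, uniformly in $s$. Thus $\tau(M_s)$ is a uniform limit of the continuous functions $\int_{M_s}\psi_\rho e$. This proves the second claim.

For a quiver variety, there is a finite set of hyperplanes in $(\g^*)^G$ such that $\zeta$ is \emph{generic} when none of them contains all three $\zeta_j$. Generic parameters are regular \cite[Theorem 2.8]{Nak}. Rotating the complex structures does not change the metric, and after a rotation we may assume that $\zeta_1$ lies on none of the hyperplanes. The second claim then reduces us to $(\zeta_1,0,0)$, where Theorem \ref{thm:loc} applies. Two such parameters $(\zeta_1,0,0)$ and $(\zeta_1',0,0)$ give the same total curvature, since each gives the same total curvature as $(\zeta_1,\zeta_1',0)$.
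\end{proof}

\section{Total curvature of some instanton moduli spaces}\label{sec:inst}

\subsection{Reduction to torus fixed points}

If we drop the condition that $B_1,B_2$ are traceless in \eqref{adhm}, we obtain the moduli space $\cc^2\times M_{k,N}$ of framed torsion free sheaves on $\mathbb P^2$. The torus $T=U(1)^2\times U(1)^N$ acts on it by
\[
(t_1,t_2,f)\cdot(B_1,B_2,I,J)=(t_1B_1,\ t_2B_2,\ If^{-1},\ t_1t_2fJ).
\]
Let $\eta=(\ep_1,\ep_2,a_1,\dots,a_N)$ be the corresponding coordinates on its Lie algebra. Modulo the center of $U(k)$, the scalar circle is generated by $\eta_0=(1,1,0,\dots,0)$.

We use the following description from \cite[Proposition 2.9 and Theorem 2.11]{NY}. The $T$-fixed points are indexed by $N$-tuples $\vec Y$ of Young diagrams with $k$ boxes in total. For a diagram $Y$ with parts $Y_b$ and transposed parts $Y'_c$, and for any box $\square=(b,c)$ with $b,c\ge1$, put $\arm_Y\square=Y_b-c$ and $\leg_Y\square=Y'_c-b$. The tangent weights at $\vec Y=(Y^1,\dots,Y^N)$ are, for $1\le\alpha,\alpha'\le N$,
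\begin{equation}\label{weights}
\begin{aligned}
&a_{\alpha'}-a_\alpha-(\leg_{Y^{\alpha'}}\square)\,\ep_1+(\arm_{Y^\alpha}\square+1)\,\ep_2, &&\square\in Y^\alpha,\\
&a_{\alpha'}-a_\alpha+(\leg_{Y^\alpha}\square+1)\,\ep_1-(\arm_{Y^{\alpha'}}\square)\,\ep_2, &&\square\in Y^{\alpha'} .
\end{aligned}
\end{equation}
The multiset $\mathcal W(\vec Y)$ of tangent weights of $M_{k,N}$ is obtained by removing one copy each of $\ep_1$ and $\ep_2$. Define
\[
Z_{k,N}(\eta,m)=\sum_{\vec Y}\ \prod_{w\in\mathcal W(\vec Y)}\frac{w-m}{w}.
\]

\begin{lm}\label{lm:regular}
The function $Z_{k,N}$ extends continuously to a neighborhood of $(\eta_0,1)$, and its value at that point is $\tau_{k,N}$.
\end{lm}

\begin{proof}
Let $K_\eta$ be the vector field generated by $\eta$. Each component $F$ of $M_{k,N}^{S^1}$ is compact and $T$-invariant. Consider
\[
\sum_F\int_F\frac{\det_{TM}\big(\frac i{2\pi}(R+\nabla K_\eta-im)\big)}{\det_{\mathcal N_F}\big(\frac i{2\pi}(R+\nabla K_\eta)\big)} .
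\]
For $\eta$ near $\eta_0$, the degree zero part of each denominator vanishes nowhere on $F$. So this expression is continuous near $(\eta_0,1)$. Its value at $(\eta_0,1)$ is the right side of \eqref{BV}, which is $\tau_{k,N}$. For generic $\eta$, the Berline--Vergne formula on each $F$ identifies it with $Z_{k,N}(\eta,m)$.
\end{proof}

\subsection{Rectangular diagrams}\label{sec:rect}

By Lemma \ref{lm:regular} we may approach $(\eta_0,1)$ in any way we like. We set $m=\ep_2$, then let $a_\alpha\to0$, and finally let $(\ep_1,\ep_2)\to(1,1)$.

Each corner of each $Y^\alpha$, that is, each box with zero arm and leg, contributes a weight $\ep_2$ to \eqref{weights}. Only one such weight is removed in $\mathcal W(\vec Y)$. So for $m=\ep_2$ the term of $\vec Y$ vanishes unless $\vec Y$ has exactly one corner. This means that one diagram $Y^\alpha$ is a rectangle $\{1\le b\le p,\ 1\le c\le q\}$ with $pq=k$, and that the others are empty. For such a rectangle put
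\[
u=p\ep_1,\qquad v=q\ep_2,\qquad \varphi(z)=\frac{(z+u)(z+v)}{z(z+u+v)}=1+\frac{uv}{z(z+u+v)} .
\]

\begin{lm}\label{lm:rect}
The contribution of this fixed point to $Z_{k,N}(\eta,\ep_2)$ is
\[
\frac{u-v}{k(\ep_1-\ep_2)}\prod_{\alpha'\ne\alpha}\varphi(a_{\alpha'}-a_\alpha).
\]
\end{lm}

\begin{proof}
The weights with both indices equal to $\alpha$ are $b\ep_1-(c-1)\ep_2$ and $-(b-1)\ep_1+c\ep_2$, for $1\le b\le p$ and $1\le c\le q$. In each family the product of $(w-\ep_2)/w$ over $c$ telescopes. The first family gives $\prod_{b=1}^p(b\ep_1-v)/(b\ep_1)$. The second, with the weight $\ep_2$ removed, gives $q^{-1}\prod_{b=1}^{p-1}b\ep_1/(b\ep_1-v)$. Removing the weight $\ep_1$ multiplies the result by $\ep_1/(\ep_1-\ep_2)$. The total is $(u-v)/(k(\ep_1-\ep_2))$.

Now let $\alpha'\ne\alpha$ and $z=a_{\alpha'}-a_\alpha$. The weights involving $a_{\alpha'}$ are $z+b\ep_1+c\ep_2$ and $-z-(b-1)\ep_1-(c-1)\ep_2$, with $b,c$ in the same range. Taking the product over $c$ and then over $b$ gives
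\[
\prod_{b=1}^p\frac{z+b\ep_1}{z+b\ep_1+v}\cdot\frac{z+(b-1)\ep_1+v}{z+(b-1)\ep_1}=\varphi(z). \qedhere
\]
\end{proof}

\begin{lm}\label{lm:series}
Let $u,v>0$ and $\sigma=(u-v)/(u+v)$. As all $a_\alpha\to0$, the sum $\sum_\alpha\prod_{\alpha'\ne\alpha}\varphi(a_{\alpha'}-a_\alpha)$ has a limit $S_N$, and
\[
\sum_{N\ge1}S_N\,t^N=\frac{t}{(1-t)^{3/2}(1-\sigma^2t)^{1/2}} .
\]
\end{lm}

\begin{proof}
The residue of $\varphi$ at $0$ is $uv/(u+v)$. So for small distinct $a_\alpha$ the sum equals
\[
\frac{u+v}{uv}\oint\prod_{\alpha=1}^N\varphi(z+a_\alpha)\,\frac{dz}{2\pi i},
\]
with the integral taken over the circle $|z|=(u+v)/2$. The limit is obtained by replacing the product by $\varphi(z)^N$. For small $t$, put $\omega=tuv/(1-t)$. Then
\[
\sum_{N\ge0}t^N\varphi(z)^N=\frac1{1-t}\Big(1+\frac{\omega}{z(z+u+v)-\omega}\Big).
\]
Exactly one root of $z(z+u+v)-\omega$ lies inside the circle, and the derivative at that root is $\sqrt{(u+v)^2+4\omega}$. The term $N=0$ integrates to zero. Hence
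\[
\sum_{N\ge1}S_Nt^N=\frac{t}{(1-t)^2}\Big(1+\frac{4uv}{(u+v)^2}\cdot\frac t{1-t}\Big)^{-1/2}.
\]
The lemma follows, because $4uv/(u+v)^2=1-\sigma^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inst}]
Put $\ep_1=1+\delta$ and $\ep_2=1-\delta$. Lemmas \ref{lm:regular}, \ref{lm:rect} and \ref{lm:series} give, coefficient by coefficient,
\[
\sum_{N\ge1}\tau_{k,N}t^N=\frac t{(1-t)^{3/2}}\,\lim_{\delta\to0}\frac1{2k\delta}\sum_{pq=k}\frac{u-v}{(1-\sigma^2t)^{1/2}} .
\]
At $\delta=0$ we have $\sigma=\sigma_{p,q}$, and the last sum vanishes because its terms are antisymmetric in $p$ and $q$. At the same point,
\[
u-v=(p+q)\sigma,\qquad \frac{d(u-v)}{d\delta}=p+q,\qquad\frac{d\sigma}{d\delta}=1-\sigma^2 .
\]
So the derivative of a single term is
\[
(p+q)\Big(\frac1{(1-\sigma^2t)^{1/2}}+\frac{\sigma^2(1-\sigma^2)t}{(1-\sigma^2t)^{3/2}}\Big)=(p+q)\,\frac{1-\sigma^4t}{(1-\sigma^2t)^{3/2}} .
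\]
This proves \eqref{genfun} with $(p+q)/2k=\frac12(1/p+1/q)$ in place of $1/p$. The two versions agree, since $\sigma_{p,q}^2$ is symmetric in $p$ and $q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:inst}]
The coefficient of $t$ in \eqref{genfun} is $\sum_{p\mid k}1/p$.

The right side of \eqref{genfun} has the form $(1-t)^{-3/2}f(t)$, where $f$ is holomorphic in a disc of radius greater than $1$. Its $N$-th coefficient is therefore $2f(1)\sqrt{N/\pi}+O(N^{-1/2})$. Using the symmetric version of the formula, we find
\[
f(1)=\sum_{pq=k}\frac{p+q}{2k}\cdot\frac{1+\sigma_{p,q}^2}{(1-\sigma_{p,q}^2)^{1/2}}
=\sum_{pq=k}\frac{p^2+q^2}{2k^{3/2}}=\sqrt k\,\sum_{d\mid k}\frac1{d^2}. \qedhere
\]
\end{proof}

\subsection{Hilbert schemes of ALE spaces}

Let $\Gamma\subset SU(2)$ be a nontrivial finite subgroup, and let $S_\Gamma$ be the minimal resolution of $\cc^2/\Gamma$. By \cite{Kuz}, the resolution $\Hilb^k(S_\Gamma)\to\operatorname{Sym}^k(\cc^2/\Gamma)$ is a quiver variety for the McKay quiver of $\Gamma$, with a generic parameter of the form $(\zeta_1,0,0)$. We give $\Hilb^k(S_\Gamma)$ the resulting hyperk\"ahler metric.

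\begin{cor}\label{cor:ale}
We have
\[
\sum_{k\ge0}\tau\big(\Hilb^k(S_\Gamma)\big)\,t^k=\prod_{j\ge1}(1-t^j)^{-\chi(S_\Gamma)+1/|\Gamma|} .
\]
\end{cor}

\begin{proof}
The circle action of Theorem \ref{thm:loc} lifts the scalar action on $\operatorname{Sym}^k(\cc^2/\Gamma)$. Since the resolution is birational, it is the action induced from $S_\Gamma$.

For a smooth quasi-projective surface $S$ with a torus action whose fixed locus is proper, and for a character $L$, Carlsson and Okounkov \cite[Corollary 1 and \S2.1]{CO} prove the identity of localized integrals
\[
\sum_{k\ge0}t^k\int_{\Hilb^k(S)}c_{2k}(T\otimes L^{-1})=\prod_{j\ge1}(1-t^j)^{-\int_Sc_2(TS\otimes L^{-1})} .
\]
For $S=S_\Gamma$, Theorem \ref{thm:loc} identifies the left side with the series we want. Let $\ell=c_1^{S^1}(L)$. The holomorphic symplectic form gives $c_1^{S^1}(TS_\Gamma)=2\ell$, so that $c_2(TS_\Gamma\otimes L^{-1})=c_2(TS_\Gamma)-\ell^2$. The localized integral of $c_2(TS_\Gamma)$ is $\chi(S_\Gamma)$. That of $\ell^2$ is $1/|\Gamma|$, by proper pushforward to $\cc^2/\Gamma$.
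\end{proof}

\end{document}
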